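\documentclass[reqno,12pt]{amsart}

\usepackage{enumerate}
\usepackage{amssymb}
\usepackage{a4}
\usepackage{hyperref}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}

\newcommand\reg{\textnormal{reg}}
\newcommand\ex{\textnormal{ex}}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\g{\mathfrak g}
\newcommand\h{\mathfrak h}
\newcommand\ori{\mathfrak o}

\theoremstyle{plain}
  \newtheorem{theorem}{Theorem}[section]
  \newtheorem{corollary}[theorem]{Corollary}
  \newtheorem{lemma}[theorem]{Lemma}
  \newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
  \newtheorem{remark}[theorem]{Remark}
  \newtheorem{example}[theorem]{Example}

\begin{document}

\title[The EPDiffvol dual pair for arbitrary hypersurfaces and levels]
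{The EPDiffvol dual pair for\\ arbitrary hypersurfaces and levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly where the volume preserving diffeomorphisms and the reparametrizations form a dual pair on the cotangent bundle of a space of embeddings.
By fixing finitely many circulations we obtain dual pairs with mutually symplectic orthogonal orbits for all closed hypersurfaces, whereas the construction of Haller and Vizman requires vanishing Euler characteristic.
We describe the corresponding coadjoint orbits at every level.
They are Fr\'echet manifolds for curves, and for an open dense set of levels on orientable surfaces.
In every dimension greater than one there are levels at which they are not manifolds.
\end{abstract}

\maketitle

\section{Introduction}

Singular vorticities of an ideal fluid move in coadjoint orbits of the group of volume preserving diffeomorphisms \cite{MW83}.
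Known orbits of this kind consist of codimension two submanifolds \cite{HV04}, of vortex sheets \cite{GBV19,GBV24}, and of vortex loops \cite{CV26}.
Haller and Vizman \cite{HV24} found further orbits by symplectic reduction in the EPDiffvol dual pair, a volume preserving version of the EPDiff dual pair \cite{HM05,GBV12}.
Our aim is to find the exact range of validity of their dual pair, to extend it to all hypersurfaces, and to carry out the reduction at all levels.

Let $S$ be a closed manifold and $M$ a manifold with a volume form.
A point in the phase space $Q$ is represented by an embedding $\varphi\colon S\to M$ and a 1-form density $\alpha$ along $\varphi$.
The moment map for the reparametrizations is the tangential part $\rho=\varphi^*\alpha$.
The main results of \cite{HV24}, Theorems~3.3, 5.3 and 5.4, provide a dual pair with mutually symplectic orthogonal orbits on an open subset of $Q$.
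This subset is defined by $\alpha$ having no zeros if the codimension is at least two, and by $\rho$ having no zeros if the codimension is one.
The latter set is empty unless all components of $S$ have vanishing Euler characteristic.
Thus, among the connected surfaces in $\R^3$, only tori are covered.
Moreover, the reduced spaces are constructed there only for nowhere vanishing $\rho$ on curves and, in codimension at least two, for $\rho=0$.

Our results are as follows.

Let $Z\subseteq S$ be the zero set of $\alpha$ in codimension at least two, and the zero set of $\rho$ in codimension one.
We show in Theorem~\ref{T:locus} that the moment maps satisfy Weinstein's dual pair condition \cite{W83} at a point if and only if $Z$ has empty interior.
In particular, they form a dual pair on an open dense subset of $Q$, for every $S$.
The same theorem lists all points at which the orbits are mutually symplectic orthogonal.
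For a sphere in $\R^3$ there is no such point.
That the two notions can differ in infinite dimensions was observed in \cite{GBV15}.

The obstruction in codimension one is a conserved quantity which the moment map does not see, and which we call the circulation class.
Together with $\rho$ it is a complete invariant for the action of the volume preserving diffeomorphisms on all of $Q$.
On the open dense set where the zeros of $\rho$ are nondegenerate, it amounts to finitely many numbers.
Theorem~\ref{T:dual} asserts that its level sets are weakly symplectic and carry dual pairs with mutually symplectic orthogonal orbits, with no assumption on $S$.
Their codimension is the smallest possible.
The hypersurface dual pairs of \cite{HV24} are the case $Z=\emptyset$.

In Theorem~\ref{T:orbits} we describe the resulting coadjoint orbits, for all $\rho$ and in all dimensions.
One would like them to be manifolds.
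We prove this at all levels if $S$ is a curve (Theorem~\ref{T:curves}), and for an open dense set of levels if $S$ is an orientable surface (Theorem~\ref{T:surfaces}).
However, the statement for all levels is false whenever $\dim S\geq2$.
If $\dim S\geq3$ is odd, it does not even hold for an open dense set of levels (Theorem~\ref{T:wild}).
We do not decide whether it holds for a residual set of levels if $\dim S\geq3$.
This question involves the symmetries of generic Reeb flows, for which see \cite{CS16,OS25}.

The approach to 1-form densities through direction fields and contact forms, used in the last section, goes back to Kirillov \cite{K82}.
In codimension one and at the level $\rho=0$, our orbits are those of the vortex sheets with exact vorticity density.
This case is known for generic vorticity densities, see \cite{GBV19,GBV24,CV26}.

Section~\ref{S:setup} fixes the notation and provides two extension lemmas.
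Section~\ref{S:locus} determines the domain of the dual pair, and Section~\ref{S:hyper} contains the dual pairs for arbitrary hypersurfaces.
The coadjoint orbits are described in Section~\ref{S:orbits}, and their smooth structures are studied in Section~\ref{S:smooth}.

\section{Cotangent bundles of leaves of embeddings}\label{S:setup}

Throughout, $\mu$ is a volume form on $M$, the closed manifold $S$ has dimension $n\geq1$, and $k=\dim M-n\geq1$.
We let $G$ denote either $\Diff_{c,\ex}(M,\mu)$ or $\Diff_c(M,\mu)_0$.
Its Lie algebra $\g$ consists of the vector fields $X$ for which $i_X\mu$ has a compactly supported primitive, respectively is closed and compactly supported.
A \emph{smooth family} is a smooth map defined on an open subset of some $\R^d$.
A map between Fr\'echet manifolds which preserves smooth families is smooth, and in particular continuous \cite{KM97}.

\subsection{The moment maps}

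We recall the setting of \cite[Sections~3--5]{HV24}.
Fix a $G$ orbit $L$ in $\Emb(S,M)$.
If $k\geq2$, then $L$ is a connected component, and we put $A=0$.
If $k=1$, then $L$ is a leaf of the isodrastic, respectively isovolume, foliation.
In this case a section $a$ of the orientation bundle $\ori_S$ defines a 1-form density along $\varphi\in L$ by
\[
	(a\mu_\varphi)(v)=a\,\varphi^*i_v\mu,\qquad v\in\Gamma(\varphi^*TM).
\]
The space $T_\varphi L$ is the common kernel of the functionals $v\mapsto\int_S(a\mu_\varphi)(v)$ with $a\in A$.
Here $A=H^0(S;\ori_S)$ for the exact group, while for $\Diff_c(M,\mu)_0$ the space $A\subseteq H^0(S;\ori_S)$ is the annihilator of $\varphi^*H^n_c(M;\R)$.
It does not depend on $\varphi\in L$, and we identify it with $A\mu_\varphi$.

The regular cotangent bundle $Q=T^*_\reg L$ has the fibers
\[
	V_\varphi=\Gamma(|\Lambda|_S\otimes\varphi^*T^*M)/A,
\]
where $|\Lambda|_S$ is the density bundle.
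An element of $V_\varphi$ which annihilates $T_\varphi L$ is zero.
We write $\Phi=(\varphi,[\alpha])$ for the points of $Q$, and $N=\varphi(S)$.
The canonical 1-form $\theta$ yields a weak symplectic form $\omega=d\theta$ on $Q$.
If $\beta\in V_\varphi$ is regarded as a vertical vector and $\xi\in T_\Phi Q$ lies over $v\in T_\varphi L$, then
\begin{equation}\label{E:omega}
	\omega(\beta,\xi)=\int_S\beta(v).
\end{equation}

Let $H\subseteq\Diff(S)$ be the open subgroup preserving $L$, and $\h=\mathfrak X(S)$.
(The phase spaces in \cite{HV24} are disjoint unions of spaces $Q$, so that all of $\Diff(S)$ acts. This is immaterial for the dual pair conditions.)
The actions of $G$ and $H$ on $Q$ commute and preserve $\theta$.
We denote their infinitesimal generators by $\zeta$, and the tangent spaces to the orbits by $\g\Phi$ and $\h\Phi$.
The equivariant moment maps are
\begin{gather}\label{E:moment}
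	\g^*\xleftarrow{J_L}Q\xrightarrow{J_R}\Omega^1(S;|\Lambda|_S),\\
	\langle J_L(\Phi),X\rangle=\int_S\alpha(X\circ\varphi),\qquad J_R(\Phi)=\varphi^*\alpha=:\rho.\notag
\end{gather}
They satisfy
\begin{equation}\label{E:ker}
	\h\Phi\subseteq\ker T_\Phi J_L=(\g\Phi)^\perp,\qquad
	\g\Phi\subseteq\ker T_\Phi J_R=(\h\Phi)^\perp.
\end{equation}
We say that \eqref{E:moment} is a \emph{dual pair at $\Phi$} if each of the two kernels is the symplectic orthogonal of the other.
The orbits are \emph{mutually symplectic orthogonal at $\Phi$} if both inclusions in \eqref{E:ker} are equalities.

\subsection{Extension of 1-jets}

The first lemma is contained in the proofs of \cite[Lemmas~3.2 and 5.2]{HV24}, see also \cite[Proposition~2]{HV04}.
We give the argument because we need parameters.

\begin{lemma}\label{L:ext}
Let $\varphi\in L$, and let $X$ be a vector field near $N$ with $X\circ\varphi\in T_\varphi L$ whose divergence vanishes on $N$.
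Then some $Y\in\g$ has the same 1-jet along $N$ as $X$.
The same holds for smooth families.
\end{lemma}

\begin{proof}
Let $\pi\colon U\to N$ be a tubular neighborhood, $\iota\colon N\to U$ the inclusion, and $\Pi$ the radial homotopy operator, so that $d\Pi+\Pi d=\id-\pi^*\iota^*$.
As $di_X\mu$ vanishes at the points of $N$, the form $\Pi di_X\mu$ vanishes there to second order.
Hence $\sigma=i_X\mu-\Pi di_X\mu$ is a closed form with the same 1-jet along $N$ as $i_X\mu$.

By Poincar\'e duality, $X\circ\varphi\in T_\varphi L$ means $\iota^*\sigma=d\eta+\iota^*\kappa$ with $\kappa$ closed and compactly supported on $M$, and $\kappa=0$ in the exact case.
If $k\geq2$, we take $\eta=0$ and $\kappa=0$.
Choose $\chi\in C^\infty_c(U)$ equal to one near $N$ and put
\[
	i_Y\mu=\kappa+d\bigl(\chi\,(\pi^*\eta+\Pi(\sigma-\kappa))\bigr).
\]
This form equals $\sigma$ near $N$.
Hodge theory on $S$ permits to make all choices smoothly in the parameters, locally.
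The local solutions can be glued with a partition of unity on the parameter space.
\end{proof}

\begin{lemma}\label{L:lift}
Let $\varphi_s\in L$, $s\in\R^d$, be a smooth family.
Let $F_s\colon\varphi_0^*TM\to\varphi_s^*TM$ be a smooth family of volume preserving bundle isomorphisms with $F_0=\id$ and $F_s\circ T\varphi_0=T\varphi_s$.
Then there is a smooth family $f_s\in G$ with $f_s\circ\varphi_0=\varphi_s$ and $Tf_s=F_s$ along $\varphi_0$.
\end{lemma}

\begin{proof}
Choose a Riemannian metric and define $g_s(\exp w)=\exp(F_sw)$ for small normal vectors $w$ along $\varphi_0$.
Near $\varphi_0(S)$ this is an open embedding with 1-jet $(\varphi_s,F_s)$.
The divergence of $X_{s,t}=(\partial_tg_{ts})\circ g_{ts}^{-1}$ therefore vanishes on $\varphi_{ts}(S)$.
Let $Y_{s,t}\in\g$ be given by Lemma~\ref{L:ext}, and let $f_s$ be its flow from $t=0$ to $t=1$.
The curves $t\mapsto F_{ts}w$, $w\in\varphi_0^*TM$, are integral curves of the tangent lift of $X_{s,t}$, hence of the tangent lift of $Y_{s,t}$.
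\end{proof}

Such $F_s$ exist for every family $\varphi_s$: identify the normal bundles by parallel transport in $s$ and rescale.

\section{The domain of the EPDiffvol dual pair}\label{S:locus}

\subsection{Infinitesimal transitivity}

Let $C_\varphi\subseteq\Gamma(|\Lambda|_S\otimes\varphi^*T^*M)$ be the space of conormal densities, i.e., of those which vanish on $TN$.
Let $\mathfrak s_\varphi$ be the bundle of trace free endomorphisms of $\varphi^*TM$ which vanish on $TN$.
For $\Phi\in Q$ put
\[
	Z=Z(\Phi)=\begin{cases}\{x\in S:\alpha_x=0\}&\text{if }k\geq2,\\ \{x\in S:\rho_x=0\}&\text{if }k=1.\end{cases}
\]

\begin{lemma}\label{L:linear}
The map $B\mapsto\alpha_x\circ B$ from the fiber of $\mathfrak s_\varphi$ at $x$ to the conormal densities at $x$ is zero if $x\in Z$, and onto if $x\notin Z$.
\end{lemma}

\begin{proof}
If $k=1$, the elements of $\mathfrak s_\varphi$ take values in $TN$.
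This gives the first assertion, which is obvious for $k\geq2$.
If $x\notin Z$, then the conormal space is spanned by covectors $\tau$ which are linearly independent of $\alpha_x$.
For such a $\tau$ there is a vector $w$ with
\begin{equation}\label{E:w}
	\tau(w)=0,\qquad\alpha_x(w)\neq0.
\end{equation}
The endomorphism $B=w\otimes\tau$ lies in $\mathfrak s_\varphi$, and $\alpha_x\circ B=\alpha_x(w)\tau$.
\end{proof}

\begin{lemma}\label{L:defect}
For every $\Phi\in Q$ we have $\alpha\circ\Gamma(\mathfrak s_\varphi)\subseteq\g\Phi$, and the inclusion of the vertical vectors induces an isomorphism
\[
	C_\varphi\big/\bigl(A+\alpha\circ\Gamma(\mathfrak s_\varphi)\bigr)\cong\ker T_\Phi J_R\big/\g\Phi.
\]
\end{lemma}

\begin{proof}
Since $\g\circ\varphi=T_\varphi L$, we have $T_\Phi Q=\g\Phi+V_\varphi$.
On $V_\varphi$ the derivative of $J_R$ is $\beta\mapsto\varphi^*\beta$.
Hence $\ker T_\Phi J_R=\g\Phi+C_\varphi/A$.
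For $X\in\g$, the vector $\zeta_X(\Phi)$ is vertical if and only if $X|_N=0$.
It is then represented by $-\alpha\circ DX$, where $DX\in\Gamma(\mathfrak s_\varphi)$ is the derivative of $X$ along $N$.
By Lemma~\ref{L:ext} every section of $\mathfrak s_\varphi$ arises in this way.
\end{proof}

Suppose $k=1$, so that $C_\varphi=\Gamma(\ori_S)\mu_\varphi$.
The sections $B$ of $\mathfrak s_\varphi$ correspond to the elements $b$ of
\[
	\mathcal B=\Gamma(\Hom(\Lambda^nT^*S,TS))
\]
via $Bv=T\varphi\,b(\varphi^*i_v\mu)$.
We have $\alpha\circ B=\rho(b)\mu_\varphi$, where $\rho(b)\in\Gamma(\ori_S)$ is the contraction.
The space $\mathcal I_\rho=\rho(\mathcal B)$ consists of the sections of $\ori_S$ which lie, locally, in the ideal generated by the coefficients of $\rho$.
Lemma~\ref{L:defect} becomes
\begin{equation}\label{E:D}
	\ker T_\Phi J_R\big/\g\Phi\cong D_\rho:=\Gamma(\ori_S)/(A+\mathcal I_\rho).
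\end{equation}

We call $\rho$ \emph{transverse} if all its zeros are nondegenerate.
Its coefficients are then local coordinates at each zero.
By Hadamard's lemma, $\mathcal I_\rho$ consists of all sections vanishing on the finite set $Z$, and so
\begin{equation}\label{E:Dfin}
	D_\rho=\Bigl(\bigoplus\nolimits_{z\in Z}\ori_{S,z}\Bigr)\Big/A|_Z.
\end{equation}

\subsection{The dual pair locus}

\begin{theorem}\label{T:locus}
Let $\Phi\in Q$.
\begin{enumerate}[(a)]
\item The following are equivalent:
(i) the moment maps \eqref{E:moment} form a dual pair at $\Phi$;
(ii) $\ker T_\Phi J_L=\h\Phi$;
(iii) $Z$ has empty interior.
\item If $k\geq2$, the orbits are mutually symplectic orthogonal at $\Phi$ if and only if $Z=\emptyset$.
\item If $k=1$, the orbits are mutually symplectic orthogonal at $\Phi$ if and only if $\rho$ is transverse and the evaluation $A\to\bigoplus_{z\in Z}\ori_{S,z}$ is onto.
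\end{enumerate}
\end{theorem}

\begin{proof}
Assume (iii), and let $\xi\in(\g\Phi)^\perp$ lie over $v\in T_\varphi L$.
By Lemmas~\ref{L:linear} and \ref{L:defect}, the space $\g\Phi$ contains all conormal densities supported in $S\setminus Z$.
By \eqref{E:omega}, $v$ is tangent to $N$ on $S\setminus Z$, and thus everywhere.
Write $v=T\varphi\circ Y$ with $Y\in\h$.
Then $\xi-\zeta_Y(\Phi)$ is vertical and orthogonal to $\g\Phi$.
It annihilates $T_\varphi L$, so it vanishes.
This proves (ii).

Assume (ii).
Then \eqref{E:ker} gives $(\ker T_\Phi J_L)^\perp=\ker T_\Phi J_R$, and consequently
\[
	(\ker T_\Phi J_R)^\perp=(\g\Phi)^{\perp\perp\perp}=(\g\Phi)^\perp=\ker T_\Phi J_L.
\]
This proves (i).

Now suppose that $Z$ contains a nonempty open set $U$.
Choose $X\in\g$ which is not everywhere tangent to $N$ and whose support meets $N$ only in $\varphi(U)$.
For $Y\in\g$ we have
\[
	\langle TJ_L\cdot\zeta_X(\Phi),Y\rangle=\int_U\alpha([X,Y]\circ\varphi).
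\]
If $k\geq2$ this vanishes, and we put $\beta=0$.
If $k=1$, then $\alpha=a\mu_\varphi$ on $U$.
As $i_{[X,Y]}\mu=di_Xi_Y\mu$, Stokes' theorem turns the integral into $-\int_S\beta(Y\circ\varphi)$, where $\beta(v)=da\wedge\varphi^*i_Xi_v\mu$ is a smooth 1-form density supported in $U$.
In both cases $\xi=\zeta_X(\Phi)+\beta$ lies in $\ker T_\Phi J_L$.
Since $X$ is not tangent to $N$, the vector $\xi$ pairs nontrivially with some conormal density, that is, with an element of $\ker T_\Phi J_R$.
Hence (i) fails, and (a) is proved.

The conditions in (b) and (c) imply (iii).
It thus remains to see that they are equivalent to $\ker T_\Phi J_R=\g\Phi$.
For $k\geq2$ this follows from Lemmas~\ref{L:linear} and \ref{L:defect}.
For $k=1$ and transverse $\rho$ it follows from \eqref{E:D} and \eqref{E:Dfin}.
Finally, at a degenerate zero $z$, the derivative of $\rho$ vanishes on some nonzero $u\in T_zS$.
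All elements of $A+\mathcal I_\rho$ have zero derivative in the direction $u$, whence $D_\rho\neq0$.
\end{proof}

The sufficiency of $Z=\emptyset$ in (b) and (c) is the content of \cite[Theorems~3.3, 5.3 and 5.4]{HV24}.

\begin{corollary}\label{C:open}
The largest open subset of $Q$ on which \eqref{E:moment} is a dual pair consists of the points for which $\alpha$ (if $k\geq2$), respectively $\rho$ (if $k=1$), has no zero of infinite order.
It is dense in $Q$.
\end{corollary}

\begin{proof}
If there is no zero of infinite order, then by compactness some finite jet vanishes nowhere.
This condition is open, it implies (iii), and it is dense by transversality.
A section with a zero of infinite order is a $C^\infty$ limit of sections vanishing near that point.
\end{proof}

\begin{corollary}\label{C:euler}
Let $k=1$ and $G=\Diff_{c,\ex}(M,\mu)$.
The orbits are mutually symplectic orthogonal at some point of $Q$ if and only if each component of $S$ either has Euler characteristic $0$, or is orientable with Euler characteristic $\pm1$.
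\end{corollary}

\begin{proof}
The condition in Theorem~\ref{T:locus}(c) allows at most one nondegenerate zero on each orientable component, and no zero on the others.
Now use the Poincar\'e--Hopf theorem, and the fact that zeros of opposite index on a connected manifold can be cancelled.
\end{proof}

\section{EPDiffvol dual pair for arbitrary hypersurfaces}\label{S:hyper}

In this section $k=1$.
By Corollary~\ref{C:euler}, for most $S$ no open subset of $Q$ has mutually symplectic orthogonal orbits.
We will obtain them on submanifolds of finite codimension.

\subsection{The circulation class}

Let $\mathfrak n\subseteq\varphi^*TM$ be a line bundle transverse to $N$.
Define $a^{\mathfrak n}\in\Gamma(\ori_S)$ by requiring $\alpha=a^{\mathfrak n}\mu_\varphi$ on $\mathfrak n$.
The other transverse line bundles are $\mathfrak n'=(\id+B)\mathfrak n$ with $B\in\Gamma(\mathfrak s_\varphi)$, and
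\begin{equation}\label{E:change}
	a^{\mathfrak n'}=a^{\mathfrak n}+\rho(b).
\end{equation}
Hence the \emph{circulation class}
\[
	c(\Phi):=[a^{\mathfrak n}]\in D_\rho
\]
is well defined.
By naturality it is $G$ invariant and $H$ equivariant.
If $\rho$ is transverse, then $c(\Phi)$ is given by the values $\alpha_z/\mu_\varphi$ at the zeros $z$, modulo $A$.
Thinking of $\alpha$ as a velocity field concentrated on $N$, these values are its integrals along paths which cross $N$ at the zeros of $\rho$.

The normal lines of a Riemannian metric on $M$ provide an $H$ equivariant identification
\begin{equation}\label{E:product}
	Q=L\times\Omega^1(S;|\Lambda|_S)\times\Gamma(\ori_S)/A.
\end{equation}
Thus every pair $(\rho,c)$ with $c=[a]\in D_\rho$ is attained, on the set
\[
	P_{\rho,c}=L\times\{\rho\}\times(a+E_\rho),\qquad E_\rho=(A+\mathcal I_\rho)/A.
\]
We give $E_\rho$ its Fr\'echet topology as a quotient of $\mathcal B$.
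This makes $P_{\rho,c}$ a connected Fr\'echet manifold.
If $\rho$ is transverse, then $E_\rho$ is closed and of finite codimension in $\Gamma(\ori_S)/A$, and $P_{\rho,c}$ is a submanifold of $Q$.

We will use that smooth families can be lifted through continuous linear surjections of Fr\'echet spaces.
Indeed, $C^\infty(\R^d,E)=C^\infty(\R^d)\hat\otimes_\pi E$, and this tensor product preserves such surjections \cite[Chapters~43, 44 and 50]{T67}.

\begin{proposition}\label{P:complete}
The $G$ orbits in $Q$ are exactly the sets $P_{\rho,c}$.
For $\Phi\in P_{\rho,c}$, the smooth families in $P_{\rho,c}$ are those which are locally of the form $f_s\Phi$ with a smooth family $f_s\in G$.
\end{proposition}

\begin{proof}
Given $f_s$, compare the normal line bundle of $f_s\circ\varphi$ with the image under $Tf_s$ of the normal line bundle of $\varphi$.
By \eqref{E:change}, the last component of $f_s\Phi$ in \eqref{E:product} differs from that of $\Phi$ by $\rho(b_s)$, with a smooth family $b_s\in\mathcal B$.
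Hence $f_s\Phi$ is smooth in $P_{\rho,c}$.

Conversely, a smooth family $\Phi_s=(\varphi_s,[\alpha_s])$ in $P_{\rho,c}$, $s\in\R^d$, can be written as $(\varphi_s,\rho,a+\rho(b_s))$ with $b_s$ smooth.
By \eqref{E:change} there are smooth families of representatives $\alpha_s$ and of transverse line bundles $\mathfrak n_s$ such that $\alpha_s=a\mu_{\varphi_s}$ on $\mathfrak n_s$.
Let $F_s$ be the unique volume preserving isomorphism with $F_s\circ T\varphi_0=T\varphi_s$ and $F_s\mathfrak n_0=\mathfrak n_s$.
Then $\alpha_s\circ F_s=\alpha_0$, and Lemma~\ref{L:lift} gives $\Phi_s=f_s\Phi_0$.
As any two points of $P_{\rho,c}$ lie on a smooth curve, $G$ acts transitively.
\end{proof}

\subsection{Dual pair on the circulation levels}

Let $Q_\pitchfork\subseteq Q$ be the open dense subset on which $\rho$ is transverse.
We call $\Phi,\Phi'\in Q_\pitchfork$ equivalent if there is a bijection $Z(\Phi)\to Z(\Phi')$, covered by isometries of the lines $\ori_{S,z}$, which maps $A|_{Z(\Phi)}$ onto $A|_{Z(\Phi')}$ and $c(\Phi)$ to $c(\Phi')$.
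The equivalence classes will be called \emph{circulation levels}.
They are invariant under $G$ and $H$.

\begin{theorem}[EPDiffvol dual pair for arbitrary hypersurfaces]\label{T:dual}
Let $S$ be any closed manifold with $\dim M-\dim S=1$.
Each circulation level $\mathcal F\subseteq Q_\pitchfork$ is a weakly symplectic submanifold of finite codimension $\#Z-\dim A|_Z$.
The restricted moment maps
\[
	\g^*\xleftarrow{J_L}\mathcal F\xrightarrow{J_R}\Omega^1(S;|\Lambda|_S)
\]
form a dual pair with mutually symplectic orthogonal orbits.
No invariant submanifold of smaller codimension through a point of $\mathcal F$ has mutually symplectic orthogonal orbits at that point.
\end{theorem}

\begin{proof}
Near $\Phi\in\mathcal F$ the zeros of $\rho$ vary smoothly.
The flat connection on $\ori_S$ identifies the nearby spaces \eqref{E:Dfin} with $D_\rho$, because $A$ consists of parallel sections.
So $c$ becomes a smooth map from a neighborhood of $\Phi$ to $D_\rho$.
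In this neighborhood $\mathcal F$ is the preimage of a finite set, as there are only finitely many signed permutations of $Z$.

Adding $f\mu_\varphi$ to $\alpha$ does not change $\rho$ and adds $[f]$ to $c$.
Hence $T_\Phi c$, which vanishes on $\g\Phi$, induces the isomorphism \eqref{E:D}.
In particular it is onto.
The implicit function theorem holds for finitely many unknowns and parameters in a Fr\'echet space \cite{G06}.
It shows that $\mathcal F$ is a submanifold of codimension $\dim D_\rho$ with $T_\Phi\mathcal F=\ker T_\Phi c$.
Moreover,
\[
	T_\Phi\mathcal F\cap(\h\Phi)^\perp=\g\Phi
	\qquad\text{and}\qquad
	T_\Phi\mathcal F\cap(\g\Phi)^\perp=\h\Phi,
\]
by \eqref{E:D} and Theorem~\ref{T:locus}(a), respectively.

To check nondegeneracy, let $\xi\in T_\Phi\mathcal F$ be orthogonal to $T_\Phi\mathcal F$.
All vertical vectors supported in $S\setminus Z$ are tangent to $\mathcal F$.
By \eqref{E:omega} the projection of $\xi$ to $T_\varphi L$ vanishes on $S\setminus Z$, hence everywhere.
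So $\xi$ is vertical and orthogonal to $\g\Phi$, which forces $\xi=0$.

Finally, if $\mathcal F'$ has mutually symplectic orthogonal orbits at $\Phi$, then $T_\Phi\mathcal F'\cap\ker T_\Phi J_R=\g\Phi$.
By \eqref{E:D}, the space $D_\rho$ injects into $T_\Phi Q/T_\Phi\mathcal F'$.
\end{proof}

\begin{example}[Surfaces in space]
Let $S$ be a connected surface of genus $g$ and $M=\R^3$.
Then $L$ consists of isotopic embeddings enclosing a fixed volume, and $A=\R$.
If $g\neq1$, there is no point of $Q$ with mutually symplectic orthogonal orbits.
Theorem~\ref{T:dual} decomposes $Q_\pitchfork$ into dual pairs of codimension $\#Z-1$.
For a sphere and $Z=\{z_1,z_2\}$ these are hypersurfaces in $Q$, given by fixing $|a(z_1)-a(z_2)|$.
\end{example}

\section{Coadjoint orbits at arbitrary levels}\label{S:orbits}

We return to arbitrary codimension.
If $k\geq2$, we call $\Phi$ \emph{admissible} if $\alpha$ has no zeros.
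If $k=1$, then $\alpha=a\mu_\varphi$ on the interior of $Z$, where $da$ is determined by $c(\Phi)$.
In this case we call $\Phi$ admissible unless $\rho$ and $da$ both vanish on some nonempty open set.
This includes all points at which \eqref{E:moment} is a dual pair.
The set $Q_*$ of admissible points is invariant under $G$ and $H$.

\begin{lemma}\label{L:high}
Let $k\geq2$.
The $G$ orbit of $\Phi\in Q_*$ is its connected component in the manifold $J_R^{-1}(\rho)\cap Q_*$.
The smooth families in it are those which are locally of the form $f_s\Phi$ with a smooth family $f_s\in G$.
\end{lemma}

\begin{proof}
The level set $J_R^{-1}(\rho)$ is an affine subbundle of $Q$, modeled on the spaces $C_\varphi$, and $Q_*$ is open.
It suffices to write a smooth family $(\varphi_s,\alpha_s)$, $s\in\R^d$, in their intersection as $f_s(\varphi_0,\alpha_0)$.
By Lemma~\ref{L:lift} we may assume $\varphi_s=\varphi$.
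Then $\partial_t\alpha_{ts}\in C_\varphi$.
A smooth right inverse of the surjections in Lemma~\ref{L:linear} yields $B_{s,t}\in\Gamma(\mathfrak s_\varphi)$ with $\alpha_{ts}\circ B_{s,t}=-\partial_t\alpha_{ts}$ and $B_{0,t}=0$.
Solve $\partial_tF_{s,t}=B_{s,t}F_{s,t}$ with $F_{s,0}=\id$.
Then $F_{s,1}$ has determinant one, fixes $TN$ pointwise, and satisfies $\alpha_s\circ F_{s,1}=\alpha_0$.
Now apply Lemma~\ref{L:lift} again.
\end{proof}

For $\Phi\in Q_*$ let $P=G\Phi$ be the Fr\'echet manifold described in Proposition~\ref{P:complete} or Lemma~\ref{L:high}.
Put
\[
	K=\{h\in H:Ph=P\}\subseteq\Diff(S,\rho).
\]
For $k=1$ this is the stabilizer of $(\rho,c(\Phi))$ in $H$.
If $k\geq2$, or if $\rho$ is transverse, then $K$ is open in $\Diff(S,\rho)$.
Indeed, in the first case $P$ is open in $J_R^{-1}(\rho)$.
In the second, a symmetry of $\rho$ close to the identity fixes the zeros and acts trivially on \eqref{E:Dfin}.

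\begin{theorem}\label{T:orbits}
The fibers of $J_L\colon Q_*\to\g^*$ are the $H$ orbits.
For every $\Phi\in Q_*$, the map $J_L$ induces a $G$ equivariant bijection from $P/K$ onto the coadjoint orbit $\mathcal O$ through $J_L(\Phi)$.
It pulls back the Kirillov--Kostant--Souriau form to $d\theta|_P$.
If $k=1$, the coadjoint orbits in $J_L(Q_*)$ correspond bijectively to the $H$ orbits of the pairs $(\rho,c)$ attained on $Q_*$.
\end{theorem}

\begin{proof}
We claim that every open set $U\subseteq M$ which meets $N$ supports some $X\in\g$ with $\langle J_L(\Phi),X\rangle\neq0$.
Suppose first that $\varphi(x)\in U$ for some $x\notin Z$.
Take $\tau$ and $w$ as in \eqref{E:w}, and a function $t$ vanishing on $N$ with $dt=\tau$ at $\varphi(x)$.
Since $\tau\wedge i_w\mu=0$, there is a form $\sigma$ with $i_w\mu=dt\wedge\sigma$ at $\varphi(x)$.
Define $i_X\mu=d(\chi t\sigma)$, where $\chi\geq0$ is a bump function at $\varphi(x)$.
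Along $N$ this equals $\chi\,dt\wedge\sigma$, so $X$ is as claimed if the support of $\chi$ is small.
Otherwise $\varphi^{-1}(U)\subseteq Z$.
For $i_X\mu=d\eta$ with $\eta$ compactly supported in $U$ we then have
\[
	\langle J_L(\Phi),X\rangle=-\int_Sda\wedge\varphi^*\eta,
\]
and the claim follows from admissibility.

Consequently, $J_L(\Phi)$ determines $N$.
If $J_L(\Phi')=J_L(\Phi)$, then $\varphi'=\varphi\circ h$ for a diffeomorphism $h$, and $h\in H$ since $L$ is a $G$ orbit.
The difference $\Phi'-\Phi h\in V_{\varphi'}$ annihilates $T_{\varphi'}L$, so it vanishes.
This proves the first assertion.
The others follow from the equivariance of the moment map $J_L$ and from Proposition~\ref{P:complete}.
\end{proof}

The last displayed formula also shows that, for $k=1$, the points excluded from $Q_*$ are exactly those whose vorticity is supported on a proper closed subset of $N$.

\section{Smooth structures on the coadjoint orbits}\label{S:smooth}

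We refer to the orbits in Theorem~\ref{T:orbits} as the \emph{orbits at the level $\rho$}.
They exist at every transverse level, and for $k=1$ at every level.
We say that $\mathcal O$ \emph{is a manifold} if it has a Fr\'echet manifold structure whose smooth families are those which are locally of the form $f_s\cdot J_L(\Phi)$, with $f_s\in G$ smooth.
In other words, we ask that the quotient diffeology \cite{IZ13} of the homogeneous space $\mathcal O$ comes from a manifold.
By Proposition~\ref{P:complete} and Lemma~\ref{L:high}, these families are the ones which lift locally to $P$.
We use the same terminology for other quotients.

\subsection{Two criteria}

\begin{lemma}\label{L:slice}
Suppose that $K$, with the topology induced from $\Diff(S)$, is a finite dimensional Lie group acting smoothly on $P$.
Then $\mathcal O$ is a manifold and $P\to\mathcal O$ is a principal $K$ bundle.
If $K$ is finite, the symplectic form on $\mathcal O$ is exact.
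\end{lemma}

\begin{proof}
The action is free.
In a chart centered at a point of $P$, let $\Sigma$ be a neighborhood of zero in a closed complement of the tangent space to the $K$ orbit.
By the implicit function theorem \cite{G06}, the action map $\Sigma\times K\to P$ is a diffeomorphism near $(0,\id)$.
If two points of $\Sigma$, over $\varphi$ and $\varphi'$, differ by $h\in K$, then $h=\varphi^{-1}\circ\varphi'$ is close to the identity.
Hence $\Sigma\times K\to P$ is an open embedding for small $\Sigma$.
These slices form an atlas of $P/K$.
The quotient is Hausdorff because the functions $\langle J_L,X\rangle$ separate its points.
If $K$ is finite, then $\theta|_P$ descends to $\mathcal O$.
\end{proof}

Let $K_0\subseteq\Diff(S,\rho)$ be the normal subgroup of elements which are joined to the identity by a smooth path in $\Diff(S,\rho)$.

\begin{lemma}\label{L:obstruction}
Let $\rho$ be transverse.
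If there are $h_j\in\Diff(S,\rho)\setminus K_0$ converging to the identity, then no orbit at the level $\rho$ is a manifold.
\end{lemma}

\begin{proof}
Suppose $\mathcal O$ is a manifold.
Then $J_L\colon P\to\mathcal O$ is smooth.
So it maps some convex chart neighborhood $U'$ of $\Phi$ into a convex chart neighborhood $U$ of $J_L(\Phi)$.
For large $j$ we have $h_j\in K$ and $\Phi h_j\in U'$.
Join $\Phi$ to $\Phi h_j$ by a smooth path in $U'$ which is constant near its ends.
Its image is a smooth loop in $U$, and this loop extends to a smooth map $\R^2\to U$.

The latter map lifts locally to $P$.
Two local lifts differ by a smooth map into $K$, whose class in $K/K_0$ is locally constant.
Hence the lifts modulo $K_0$ form a covering of $\R^2$ with fiber $K/K_0$.
Its monodromy along our loop is the class of $h_j$.
As the covering is trivial, $h_j\in K_0$, a contradiction.
\end{proof}

\subsection{Curves}

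\begin{theorem}\label{T:curves}
If $\dim S=1$, then all orbits at all levels are manifolds.
\end{theorem}

\begin{proof}
Let $S_i$ be the components of $S$.
Symmetries of $\rho$ preserve the length measure $|\rho|^{1/2}$.
If $\rho$ has no zero on $S_i$, its orientation preserving symmetries on $S_i$ form a circle group $K_i$ of rotations.

Suppose $k=1$.
The torus formed by these $K_i$ lies in $K$.
On each of the remaining circles, add the measure $|da|$ on the interior of $Z$ to $|\rho|^{1/2}$.
The sum is finite, $K$ invariant, and has no atoms.
By admissibility it has full support.
Hence the elements of $K$ which preserve $S_i$ and its orientation act by rotations in the corresponding parameter.
They also preserve a nonempty proper closed subset of $S_i$, namely the zero set of $\rho$, or that of $da$ if $\rho|_{S_i}=0$.
So they act through a finite group, and the torus has finite index in $K$.

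In \eqref{E:product} the group $K$ acts by $(\varphi,\rho,e)\mapsto(\varphi\circ h,\rho,h^*e)$, and its action on $E_\rho$ is induced by that on $\mathcal B$.
We may choose the representative $a$ of $c$ to vanish on the circles without zeros, so that the torus fixes it.
Thus $K$ acts smoothly on $P$, and Lemma~\ref{L:slice} applies.

Suppose $k\geq2$.
If $\rho$ has a zero on $S_i$, let $K_i$ be the group of orientation preserving diffeomorphisms of $S_i$ which fix $C_i=S_i\cap\supp\rho$ pointwise.
Only finitely many intervals of $\{\rho\neq0\}$ have a given length.
An orientation preserving symmetry of $\rho|_{S_i}$ which preserves one of them fixes it pointwise.
It then preserves the length measured from there, and so it fixes $C_i$ pointwise.
Hence the normal subgroup $\prod K_i$ has finite index in $\Diff(S,\rho)$.

Each $\Diff_+(S_i)/K_i$ is a manifold.
This is clear for rotation groups and for $C_i=\emptyset$.
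Otherwise, let $\mathcal J_i$ be the closed space of functions vanishing on $C_i$.
Writing diffeomorphisms of $S_i=\R/\Z$ as $\id+u$ identifies the quotient with the image of $\{u:u'>-1\}$ in $C^\infty(S_i)/(\mathcal J_i+\Z)$.
This image is open, and smooth families in it lift locally.
Dividing by the free action of a finite group, we see that $\Diff(S)/\Diff(S,\rho)$ is a manifold.

The quotient $\Emb(S,M)/\Diff(S,\rho)$ is a locally trivial bundle with this fiber over the nonlinear Grassmannian $\Gr_S(M)$.
As in \cite[Section~2.4]{HV24}, splitting $\alpha$ into its conormal and tangential parts identifies $P/K$ with an open subset of the manifold
\[
	T^*_\reg\Gr_S(M)\times_{\Gr_S(M)}\bigl(\Emb(S,M)/\Diff(S,\rho)\bigr).
\]
By construction, its smooth families are those which lift locally to $P$.
\end{proof}

\subsection{Surfaces}

Let $S$ be an oriented surface with a positive area form $\nu$.
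Write $\rho=i_W\nu\otimes|\nu|$ with a vector field $W$.
Replacing $\nu$ by $f\nu$, $f>0$, replaces $W$ by $f^{-2}W$.
By an \emph{attractor} we mean a hyperbolic attracting closed orbit of $W$, or a hyperbolic sink at which neither ratio of the two eigenvalues is an integer $\geq2$.
A \emph{repeller} is an attractor of $-W$.
We call $\rho$ \emph{generic} if $W$ is Morse--Smale and all its sinks and sources satisfy this nonresonance condition.
By Peixoto's theorem \cite{P62}, Morse--Smale fields are open and dense on a closed orientable surface.
Hence the generic $\rho$ are open and dense.

By Sternberg's theorem \cite{S57}, nonresonant contractions are smoothly linearizable.
Thus, near an attractor, every positive multiple of $W$ is smoothly conjugate to a linear field on $\R^2$, or to $\partial_u-\lambda v\partial_v$ on $\R/T\Z\times\R$ with $\lambda>0$.
For a closed orbit one linearizes the return map to $v\mapsto\varkappa v$, and makes the return time $\tau$ constant by shifting the section by $\sum_{i\geq0}(\tau(\varkappa^iv)-\tau(0))$.

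Let $\phi_t$ be the flow of $W$, write $\phi_t^*\nu=j_t\nu$, and put
\[
	\ell_+=\int_0^\infty j_t^2\,dt,\qquad\ell_-=\int_{-\infty}^0j_t^2\,dt.
\]
The linear models show that $j_t$ decays exponentially with all derivatives on the basin of an attractor, locally uniformly.
Hence $\ell_+$ is smooth and positive there, and so is $\ell_-$ on the basin of a repeller.
From $j_t\circ\phi_s=j_{t+s}/j_s$ we get
\begin{equation}\label{E:ell}
	W\ell_\pm=\mp1-2\ell_\pm\dv W.
\end{equation}
If $\nu$ is replaced by $f\nu$, then along an orbit $dt$ is multiplied by $(f\circ\phi_t)^2$, and $j_t$ by $f/(f\circ\phi_t)$.
So $\ell_\pm$ is replaced by $f^2\ell_\pm$.

The next lemma rests on the rigidity of centralizers of contractions, cf.~\cite{Ko70}.

\begin{lemma}\label{L:basin}
The basin of an attractor or repeller has an open embedding in $\R^2$, respectively $\R/T\Z\times\R$, with the following property.
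Every orientation preserving symmetry of $\rho$ which preserves the basin becomes linear, respectively of the form $(u,v)\mapsto(u+u_0,bv)$ with constants $u_0$ and $b$.
The same holds for germs of symmetries along the attractor or repeller.
\end{lemma}

\begin{proof}
Consider an attractor.
The field $\ell_+W$ does not depend on $\nu$, and its germ along the attractor depends only on that of $\rho$.
Hence the symmetries $h$ in question preserve it.
Linearize $\ell_+W$, and extend the chart to the basin using the forward flow.

At a sink, $h$ commutes with a linear flow $e^{t\Lambda}$.
By nonresonance, $r=h-D_0h$ is flat at the origin.
Letting $t\to\infty$ in $r=e^{-t\Lambda}\circ r\circ e^{t\Lambda}$ gives $r=0$.
On a closed orbit, $h$ is a translation by some $u_0$.
It therefore maps the stable curve $\{u=0\}$ to $\{u=u_0\}$.
There it commutes with $v\mapsto e^{-\lambda T}v$, so it is linear.
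Commutation with the flow gives the stated form.
\end{proof}

\begin{proposition}\label{P:compact}
For generic $\rho$ the group $\Diff(S,\rho)$ is compact.
It is finite if $W$ has a saddle on every component of $S$.
\end{proposition}

\begin{proof}
Let $U$ be the set of points which lie in the basin of an attractor and in the basin of a repeller.
Its complement consists of the zeros, the closed orbits and the saddle separatrices, so $U$ is open and dense.
The orbits tending to an attractor, other than the attractor itself, form one or two circles.
Only finitely many of them are separatrices.
Hence $U$ has finitely many components.

On $U$ put $\ell=\ell_++\ell_-$, and consider
\[
	x=\ell_-/\ell,\qquad\eta=\ell^{1/2}\,i_W\nu.
\]
Both are independent of $\nu$.
From \eqref{E:ell} we obtain
\[
	d\eta=0,\qquad Wx=1/\ell,\qquad dx\wedge\eta=\ell^{-1/2}\nu.
\]
Along an orbit, $x\circ\phi_s=\ell^{-1}\int_{-\infty}^sj_t^2\,dt$ increases from $0$ to $1$.
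Thus the curve $\Sigma=\{x=1/2\}$ meets each orbit in $U$ once, and $U\cong(0,1)\times\Sigma$.
The form $\eta$ is the pull back of a length element on $\Sigma$.
The total length of $\Sigma$ is $\int_U\ell^{-1/2}\nu$.
It is finite, because $\ell\geq\int_{-1}^1j_t^2\,dt$ is bounded away from zero.

Let $K'\subseteq\Diff(S,\rho)$ be the subgroup of finite index which preserves the orientation, each zero, each closed orbit, and each component of $U$.
It preserves $x$, and acts on each component of $\Sigma$ by orientation preserving isometries.
So it acts trivially on the intervals, which have finite length, and by rotations on the circles.
The closure of a component of $U$ over a circle is obtained by adding an attractor and a repeller.
All saddles and separatrices lie outside these closures.
Since $U$ is dense, $K'$ acts trivially on a neighborhood of them.

Any sequence $h_j\in K'$ has a subsequence along which the finitely many rotations converge.
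Then $h_j$ and $h_j^{-1}$ converge in $C^\infty_{\rm loc}$ on $U$.
Every basin meets $U$, so the finitely many parameters in Lemma~\ref{L:basin} converge too.
This gives convergence near the attractors and repellers, and thus in $\Diff(S)$.
Hence $\Diff(S,\rho)$ is compact.

By Lemma~\ref{L:basin}, an element of $K'$ which is the identity on a nonempty open subset of a basin is the identity on that basin.
As there are no saddle connections, the basins cover the complement of the saddles.
So $K'$ acts trivially on every component of $S$ which contains a saddle.
\end{proof}

A compact subgroup of $\Diff(S)$ is a Lie group acting smoothly on $S$ \cite[Chapter~V]{MZ55}, and hence on the submanifold $P\subseteq Q$ if it preserves it.
For generic $\rho$ the group $K$ is open in $\Diff(S,\rho)$, thus compact.
A negative Euler characteristic forces a saddle.
Lemma~\ref{L:slice} now gives the following.

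\begin{theorem}\label{T:surfaces}
Let $S$ be a closed orientable surface.
For all $\rho$ in the open dense set of generic levels, every orbit at the level $\rho$ is a weakly symplectic Fr\'echet manifold $P/K$, with $K$ a compact Lie group.
If all components of $S$ have genus at least two, then $K$ is finite and the symplectic form is exact, hence prequantizable.
\end{theorem}

\subsection{Orbits which are not manifolds}

\begin{theorem}\label{T:wild}
Let $\mathcal W$ be the set of transverse levels on $S$ at which no orbit is a manifold.
\begin{enumerate}[(a)]
\item If $n\geq2$, then $\mathcal W$ is nonempty.
For the torus $S=T^n$ it contains levels without zeros.
\item If $n\geq3$ is odd, then $\mathcal W$ is dense in a nonempty open subset of $\Omega^1(S;|\Lambda|_S)$.
\end{enumerate}
\end{theorem}

\begin{proof}
In each case we construct the sequence required in Lemma~\ref{L:obstruction}.

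(a) Choose a tube $\R/\Z\times D^{n-1}$ in $S$ with coordinates $(x,y)$.
Choose disjoint closed balls $\Delta_j\subseteq D^{n-1}$ shrinking to the center, and let $\Delta_j'$ be the concentric open balls of half the radius.
Let $\psi_j$ be supported in $\Delta_j$ and equal to one on $\Delta_j'$.
Choose integers $q_j\geq2$ so large that
\[
	h_j(x,y)=(x+\psi_j(y)/q_j,\,y)
\]
tends to the identity.
On the tube we take
\[
	\rho=\vartheta\otimes|dx\,dy|,\qquad\vartheta=dy_1+\sum\nolimits_j\vartheta_j,
\]
where $\vartheta_j$ is supported in $\R/\Z\times\Delta_j'$ and invariant under $x\mapsto x+1/q_j$.
The $\vartheta_j$ will be so small that the sum converges in $C^\infty$ and $\vartheta$ has no zeros.
Extend $\rho$ to a transverse level on $S$; on $T^n$ use a straight tube and the same formula.
Then $h_j\in\Diff(S,\rho)$, and it remains to arrange $h_j\notin K_0$.

If $n\geq3$, let $\vartheta_j=\varepsilon_j\chi_j(y)b(q_jx)\,dx$.
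Here $\chi_j$ is a bump function in $\Delta_j'$, and $b$ is a nonzero function on $\R/\Z$ vanishing near $0$.
The open set $\{\vartheta\wedge d\vartheta\neq0\}$ is determined by $\rho$ on all of $S$, so $K_0$ preserves each of its components.
Since $dy_1\wedge d\chi_j$ does not vanish identically, some component lies in $(0,1/q_j)\times\Delta_j'$.
This component is moved by $h_j$.

If $n=2$, start with $\vartheta_j=-b_j(y)\,dx$, where the small function $b_j$ is positive between two simple zeros $y_-<y_+$.
These zeros give a repelling and an attracting closed orbit of $W=\partial_x+b_j\partial_y$.
Between them $\vartheta=-b_j\,ds$, where $s=x-\int dy/b_j\in\R/\Z$.
We now replace $ds$ by
\[
	ds-\varepsilon_j\chi_j(y)\sin(2\pi q_js)\,dy,
\]
with a bump function $\chi_j\geq0$ in $(y_-,y_+)$.
The orbits between the two closed ones form a circle.
It has two coordinates $s_-$ and $s_+$, the values of $s$ near $y_-$ and $y_+$.
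The transition map is the flow of $\sin(2\pi q_js)\partial_s$ at a nonzero time, so it is not a rotation.

The group $K_0$ preserves both hyperbolic closed orbits and their sides, and thus acts on this circle.
By Lemma~\ref{L:basin}, the germs of symmetries along $\{y=y_+\}$ which preserve the sides and the orientation act through one circle group, the translations of $u+\lambda^{-1}\log|v|$.
The translations in $x$ are such germs and act transitively.
So this circle group consists of the translations of $s_+$.
The same holds for $s_-$.
The two circle groups are different, as the transition map is not a rotation.
Hence their intersection is finite, and $K_0$ acts trivially.
But $h_j$ acts by translation by $1/q_j$.

(b) Let $n=2r+1$.
Where $\ker\rho$ is a contact structure, there is a unique contact form $\vartheta$ with $\rho=\vartheta\otimes|\vartheta\wedge(d\vartheta)^r|$.
It is preserved by $\Diff(S,\rho)$.
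Consider the transverse $\rho$ for which $\vartheta$ has a closed Reeb orbit $\gamma$ whose linearized return map has $2r$ distinct eigenvalues on the unit circle.
They form an open set, since simple eigenvalues of a symplectic matrix cannot leave the unit circle.
This set is nonempty, since $\rho$ can be prescribed on a tube.
We perturb such a $\rho$ into $\mathcal W$ by arbitrarily $C^\infty$ small changes of $\vartheta$ near $\gamma$.

By Darboux's theorem with a parameter, there are coordinates $(t,z)\in\R/\Z\times\mathbb C^r$ near $\gamma=\{z=0\}$, with $\vartheta(\partial_t)>0$ on $\gamma$, such that
\[
	d\vartheta=\sum\nolimits_idI_i\wedge d\phi_i+d\mathcal H\wedge dt.
\]
Here $I_i=\pi|z_i|^2$, the $\phi_i\in\R/\Z$ are the angles, and $\mathcal H(t,z)=O(|z|^2)$.
By Floquet theory we may assume the quadratic part of $\mathcal H$ to be $\sum w_iI_i$.
Adding a small multiple of $dt$ to $\vartheta$, with a function as coefficient, changes $\mathcal H$ by that function.
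In this way we make $1,w_1,\dots,w_r$ rationally independent.
The Birkhoff normal form \cite[Appendix~7]{A89} and Borel's lemma then provide coordinates in which $\mathcal H$ is a smooth function $e(I)$ plus a function flat along $\gamma$.
Further small perturbations remove the flat term near $\gamma$ and make the Hessian of $e$ at $0$ invertible.

Adjust the constant term so that $e(0)=\int_\gamma\vartheta$, and put
\[
	\vartheta_0=\sum\nolimits_iI_i\,d\phi_i+e(I)\,dt.
\]
Then $\vartheta=\vartheta_0+df$ near $\gamma$.
The forms $\vartheta_0+s\,df$, $s\in[0,1]$, are contact near $\gamma$, with Reeb fields $R_s$ tangent to $\gamma$.
The flow of $-fR_s$ pulls $\vartheta$ back to $\vartheta_0$.
So we may assume $\vartheta=\vartheta_0$ near $\gamma$.

Near $I=0$, choose disjoint closed balls $\Delta_j$ in the open positive orthant whose centers $I^j$ satisfy $w^j:=\nabla e(I^j)\in\mathbb Q^r$.
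Let $d_j$ be the least common denominator of the entries of $w^j$, and define $\Delta_j'$ and $\psi_j$ as in (a).
The contact Hamiltonian $\psi_j(I)I_1$ is invariant under the Reeb flow.
Its flow preserves $\vartheta_0$ and $I$, and over $\Delta_j'$ it is the translation in $\phi_1$.
Let $h_j$ be this flow at time $1/q_j$, where $q_j>d_j$ is a multiple of $d_j$ so large that $h_j\to\id$.
Choose $\chi_j$ supported in $\Delta_j'$ and equal to one near $I^j$.
For sufficiently small $\varepsilon_j>0$,
\[
	\vartheta'=\vartheta_0+\sum_j\varepsilon_j\chi_j(I)\sum_{i=1}^r\cos\bigl(2\pi q_j(\phi_i+w^j_it)\bigr)\,dt
\]
is a smooth contact form close to $\vartheta_0$.
It is preserved by all $h_j$, and so is the corresponding level $\rho'$.

Near $I=I^j$, in the variables $u_i=\phi_i+w_i^jt$ and with $t$ as time, the Reeb orbits of $\vartheta'$ solve
\[
	\dot u=w^j-\nabla e(I),\qquad\dot I_i=-2\pi q_j\varepsilon_j\sin(2\pi q_ju_i).
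\]
The equilibrium $(u,I)=(0,I^j)$ gives a closed Reeb orbit $\gamma_j$.
As the Hessian of $e$ is invertible, the eigenvalues at this equilibrium are nonzero, and they tend to zero with $\varepsilon_j$.
For small $\varepsilon_j$ the orbit $\gamma_j$ is therefore nondegenerate, and so isolated among the closed orbits of its period.
Hence the group $K_0$ of $\rho'$ preserves $\gamma_j$.
On $\gamma_j\cap\{t=0\}$ we have $\phi_1\in\frac1{d_j}\Z/\Z$, while $h_j$ adds $1/q_j$ to $\phi_1$.
Thus $h_j(\gamma_j)\neq\gamma_j$, and $\rho'\in\mathcal W$.
\end{proof}

In particular, reduction can fail to produce a manifold even for tori in $\R^3$ and levels without zeros, that is, inside the dual pair of \cite[Theorem~5.3]{HV24}.

\end{document}
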